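# A short proof of the Samorodnitsky–Wang extremal limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky and Wang proved that the maxima of certain long range dependent infinitely divisible processes converge to a random sup-measure built from intersections of stable regenerative sets. Their proof computes the laws of these intersections. We give a proof that needs none of these laws. One lower bound on a Green function shows that independent renewal sets either do not come close to each other, or meet soon after they come close. One Chernoff bound removes all small jumps. The proof covers the full range of parameters and does not use the local condition on return times assumed in the original.

## 1. The theorem

Consider an irreducible, aperiodic, null recurrent Markov chain on $\mathbb Z$, with law $P_i$ on $\mathbb Z^{\mathbb N_0}$ when started at $i$. Fix a state $i_0$. Let $\pi$ be the invariant measure with $\pi_{i_0}=1$, and put $\mu=\sum_i\pi_iP_i$. For a path $x$, let $S(x)=\{k\ge0:x_k=i_0\}$. By invariance, $\mu(k\in S)=1$ for every $k\ge0$. Set
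$$w_n=\mu(\min S\le n).$$
Let $\varphi$ be the first return time to $i_0$. We assume that
$$\bar F(n):=P_{i_0}(\varphi>n)\ \text{ is regularly varying with index }-\beta,\qquad 0<\beta<1. \tag{1}$$

Let $\rho$ be a symmetric Lévy measure on $\mathbb R$. Let $M$ be the symmetric infinitely divisible random measure with control measure $\mu$ and local Lévy measure $\rho$, and let $X_k=\int \mathbf 1\{k\in S(x)\}\,M(dx)$. This means that, for every finitely supported real sequence $(t_k)$,
$$\mathbb E\exp\Big(i\sum_k t_kX_k\Big)=\exp\iint\Big[\cos\Big(z\sum_{k\in S(x)}t_k\Big)-1\Big]\rho(dz)\,\mu(dx). \tag{2}$$
For $B\subset\mathbb R_+=[0,\infty)$, put $M_n(B)=\sup\{X_k:k\in nB\cap\mathbb N_0\}$.

Let $\mathcal R$ be the closed range of a $\beta$-stable subordinator. Let $(U_j,V_j,\mathcal R_j)$ be the points of a Poisson process with intensity
$$\alpha z^{-\alpha-1}dz\ \otimes\ (1-\beta)v^{-\beta}dv\ \otimes\ \mathrm{Law}(\mathcal R),\qquad z,v>0.$$
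The limit object is
$$\eta(t)=\sum_jU_j\,\mathbf 1\{t\in V_j+\mathcal R_j\},\qquad \eta(B)=\sup_{t\in B}\eta(t).$$

**Theorem.** *Assume (1), and assume that $\rho((z,\infty))$ is regularly varying at infinity with index $-\alpha$, where $\alpha>0$. Choose $c_n>0$ with $w_n\,\rho((c_n,\infty))\to1$. Then the function $\eta$ is almost surely finite and upper semicontinuous, and*
$$c_n^{-1}M_n\Rightarrow\eta$$
*in the space of sup-measures on $\mathbb R_+$ with the sup-vague topology.*

The main theorem of Samorodnitsky and Wang [SW, Theorem 5.1] is the special case in which $\rho((z,\infty))=az^{-\alpha}$ for large $z$ and, in addition,
$$\sup_n\ nP_{i_0}(\varphi=n)/\bar F(n)<\infty. \tag{3}$$
Their normalization is $b_n=w_n^{1/\alpha}$. Taking $c_n=a^{1/\alpha}b_n$ gives their conclusion $M_n/b_n\Rightarrow a^{1/\alpha}\eta$.

We allow sup-measures to take values in $[-\infty,\infty]$. For the nonnegative convention, replace $M_n$ by $M_n\vee0$. This changes nothing, because the function $\eta$ is nonnegative.

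## 2. Previous work and what is new

For symmetric stable processes with $\beta<1/2$, limit theorems for the maxima were proved by Samorodnitsky [S], Owada and Samorodnitsky [OS], and Lacaux and Samorodnitsky [LS]. The full range $\alpha>0$, $0<\beta<1$ is due to [SW].

The main difficulty is that intersection is not a continuous operation on closed sets. Discrete sets may miss each other although their scaling limits intersect. In [SW, Theorem 5.4] this is overcome by computing the limit law of the discrete intersection, computing the law of the continuous intersection, and checking that the two agree.

I know of no other proof for the full range. The extensions to random fields by Chen and Samorodnitsky [CS] and to joint sums and maxima by Bai and Tang [BT] both invoke [SW, Theorem 5.4]. Regularly varying $\rho$ is already considered in [BT], under (3).

**The new contribution is the proof.** We stop the renewal sets when they first come close together, and estimate the expected number of meetings after that time. This one estimate handles both the intersecting and the non-intersecting regime, including the critical cases.

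| Task | In [SW] | Here |
|---|---|---|
| Too many limit sets cannot intersect | A random series of overshoots and its logarithmic moment (Lemma 3.1) | Proposition 2(i) |
| Discrete intersections follow the continuous ones, jointly | Hawkes's intersection theorem; tails of the intersection renewal process (Lemma A.1); Letac's principle and a hypergeometric integral (Theorem B.1, Proposition B.2); an induction (Corollary B.3); passage from marginal to joint convergence (Theorem 2.1, Lemma 2.2); Theorem 5.4 | Proposition 2(ii), from the same estimate |
| Small jumps are negligible | Removal of bounded jumps, a series representation, and moment bounds on its tail (Proposition 5.3) | One Chernoff bound |

Condition (3) is never needed. We do not rederive the explicit intersection laws of [SW], which are not part of the theorem.

Some ingredients are borrowed. Bounding a hitting probability by a ratio of Green functions is classical. Alexander and Berger [AB, Section 4] use it to show that two renewal processes with nearby starting points intersect with high probability. The reduction to finitely many large jumps, and the independence argument that disposes of negative jumps, follow [SW]. No result of either paper is assumed.

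## 3. Standard tools

Let $0=\tau_0<\tau_1<\cdots$ be the visit times to $i_0$ under $P_{i_0}$. Their increments are independent copies of $\varphi$. Put $u_k=P_{i_0}(k\in S)$, with $u_k=0$ for $k<0$.

Apart from textbook probability, we use four classical results. None concerns intersections.

**(A) Regular variation** [BGT, §1.5]. Let $(a_k)$ be regularly varying with index $-\theta$. For $0<c<1$,
$$\sum_{cN\le k\le N}a_k\sim Na_N\int_c^1x^{-\theta}\,dx.$$
If $\theta<1$, this also holds for $c=0$. An asymptotic inverse of a regularly varying function of index $\alpha>0$ is regularly varying with index $1/\alpha$.

**(B) The stable functional limit theorem** [Sk]. Under (1), the processes $(\tau_{\lfloor s/\bar F(n)\rfloor}/n)_{s\ge0}$ converge in law, in the $J_1$ topology, to a $\beta$-stable subordinator $\sigma$.

**(C) The Garsia–Lamperti renewal theorem** [GL, Theorem 1.1]. Under (1) and aperiodicity,
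$$\liminf_{k\to\infty}k\bar F(k)u_k=\frac{\sin\pi\beta}{\pi},$$
and the $\liminf$ is a limit if $\beta>1/2$. (The proof in [SW] uses Doney's later extension of this limit to all $\beta$ under (3).)

**(D) Convergence of random sup-measures** [OTV, Theorem 3.2]. Random sup-measures converge in law if their values on every finite family of bounded open intervals converge jointly in law to those of the limit.

## 4. One chain

Decomposing according to the last visit to $i_0$ in $[0,n]$ and using (A) gives
$$w_n=\sum_{k=0}^n\bar F(n-k)\sim\frac{n\bar F(n)}{1-\beta}.$$
So $w_n$ is increasing and regularly varying with index $1-\beta$. Hence $c_n$ is regularly varying with index $H=(1-\beta)/\alpha$. By (C), there is $\gamma\in(0,\infty)$ such that
$$\liminf_k u_kw_k=\gamma,\qquad\text{and}\quad u_kw_k\to\gamma\ \text{ if }\beta>1/2. \tag{4}$$

Let $S^n$ be a random set with the law of $S$ under the probability measure $\mu(\,\cdot\mid\min S\le n)$. Then
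$$\mathbb P(k\in S^n)\le 1/w_n\qquad\text{for all }k\ge0. \tag{5}$$

Let $R=V+\mathcal R$, where $V$ is independent of $\mathcal R$ and $\mathbb P(V\le v)=v^{1-\beta}$ on $[0,1]$. The set $\mathcal R$ has Lebesgue measure zero, since the subordinator has no drift. As $V$ has a density, $\mathbb P(t\in R)=0$ for each fixed $t$.

**Lemma 1.** *The sets $S^n$ and $R$ can be coupled so that, almost surely, every point of $R$ is a limit of points of $S^n/n$, and every finite subsequential limit of points of $S^n/n$ lies in $R$.*

*Proof.* We have $\mathbb P(\min S^n\le k)=w_k/w_n$ for $k\le n$, so $\min S^n/n\Rightarrow V$. By the Markov property, $S^n/n$ can be realized as the range of
$$\xi_n(s)=\big(\min S^n+\tau_{\lfloor s/\bar F(n)\rfloor}\big)/n,$$
where the two summands are independent. By (B), $\xi_n\Rightarrow\xi:=V+\sigma$, whose closed range is $R$.

Use Skorokhod's representation theorem to make this convergence almost sure. There are then increasing homeomorphisms $\lambda_n$ of $\mathbb R_+$ such that $\xi_n\circ\lambda_n\to\xi$ locally uniformly. A time change does not alter the range. The paths are nondecreasing and $\xi(s)\to\infty$, so for large $n$ their values in a given bounded set are taken within a fixed bounded time interval. Both assertions follow from uniform convergence on that interval. ∎

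From now on, $((S^n_j)_{n\ge1},R_j)$, $j\ge1$, are independent copies of this coupling.

## 5. Several chains

**Proposition 2.** *Let $m\ge1$, and put*
$$\theta=m(1-\beta),\qquad Q^n=\bigcap_{j=1}^mS^n_j,\qquad Q=\bigcap_{j=1}^mR_j.$$

*(i) If $\theta\ge1$, then $Q=\emptyset$ almost surely.*

*(ii) For every bounded open interval $I\subset(0,\infty)$,*
$$\mathbb P\big(Q\cap I\ne\emptyset,\ Q^n\cap nI=\emptyset\big)\to0.$$

*Proof.* Let $D_j(k)=\min(S^n_j\cap[k,\infty))-k$ be the time from $k$ to the next point of $S^n_j$. The vector $D(k)=(D_1(k),\dots,D_m(k))$ is a Markov chain on $\mathbb N_0^m$. Independently of the others, each coordinate decreases by one when it is positive, and jumps from $0$ to a fresh copy of $\varphi-1$. Only the initial law depends on $n$.

The set $Q^n$ is the set of times at which $D$ visits $\mathbf 0$. Starting from $y$, the expected number of such visits during $[0,N]$ is
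$$G_N(y)=\sum_{k=0}^N\prod_{j=1}^m u_{k-y_j}.$$

**The Green function estimate.** Fix $\delta\in(0,1/2)$, and let
$$g_N=\min\{G_N(y):\max_jy_j\le\delta N\}.$$
If $y_j\le\delta N$ and $k\ge2\delta N$, then $k-y_j\ge\delta N$. By (4) and the monotonicity of $w$, we get $u_{k-y_j}\ge(\gamma-o(1))/w_k$ as $N\to\infty$, uniformly in such $k$ and $y_j$. Summing over $2\delta N\le k\le N$ and applying (A) to $w_k^{-m}$ gives
$$g_N\ge(1-o(1))\,\gamma^mNw_N^{-m}\int_{2\delta}^1x^{-\theta}\,dx. \tag{6}$$

**The first near-meeting.** Fix $0\le s<t$ and $h>0$, and put $N=\lfloor hn\rfloor$. Define a stopping time for $D$ and two events:
$$\kappa=\inf\{k\ge ns:\max_jD_j(k)\le\delta N\},\qquad A_n=\{\kappa\le nt\},\qquad A=\{Q\cap(s,t)\ne\emptyset\}.$$
Suppose $q\in Q\cap(s,t)$. Choose $q'$ with $\max(s,q-\delta h)<q'<q$, and let $k=\lceil nq'\rceil$. By Lemma 1, each $S^n_j$ contains a point $nq+o(n)$. For large $n$ these points lie in $[k,k+\delta N]$, and so $\kappa\le k\le nt$. Thus, almost surely on $A$, the event $A_n$ occurs for all large $n$. Hence
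$$\mathbb P(A\setminus A_n)\to0. \tag{7}$$

**Proof of (i).** Take $s=0$ and $h=1$, so that $N=n$. The strong Markov property at $\kappa$ and (5) give
$$\mathbb P(A_n)\,g_n\le\mathbb E\,\#\big(Q^n\cap[0,n(t+1)]\big)\le\big(n(t+1)+1\big)w_n^{-m}.$$
By (6) and (7),
$$\mathbb P(A)\,\gamma^m\int_{2\delta}^1x^{-\theta}\,dx\le t+1.$$
Since $\theta\ge1$, the integral diverges as $\delta\downarrow0$. So $\mathbb P(A)=0$ for every $t$. Also $0\notin Q$ almost surely, which proves (i).

**Proof of (ii).** The case $m=1$ follows from Lemma 1, and the case $\theta\ge1$ follows from (i). So assume $m\ge2$ and $\theta<1$. This forces $\beta>1/2$, and therefore (4) and (A) give
$$G_N(\mathbf 0)=\sum_{k=0}^Nu_k^m\sim\gamma^mNw_N^{-m}\int_0^1x^{-\theta}\,dx. \tag{8}$$
By the strong Markov property at the first visit to $\mathbf 0$,
$$G_N(y)\le\mathbb P_y\big(D\text{ visits }\mathbf 0\text{ during }[0,N]\big)\,G_N(\mathbf 0).$$
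So, given the history of $D$ up to $\kappa<\infty$, the probability of no visit during $[\kappa,\kappa+N]$ is at most $1-g_N/G_N(\mathbf 0)$. By (6) and (8), this is at most $(2\delta)^{1-\theta}+o(1)$.

On $A_n$ we have $[\kappa,\kappa+N]\subset[ns,n(t+h)]$. Together with (7), this yields
$$\limsup_n\,\mathbb P\big(A,\ Q^n\cap[ns,n(t+h)]=\emptyset\big)\le(2\delta)^{1-\theta}.$$
The left side does not depend on $\delta$, so it is zero.

Finally, write $I=(s_0,t_0)$ and take $s=s_0+h$ and $t=t_0-2h$, with $h$ small. Then $[s,t+h]\subset I$, and the events $A$ increase to $\{Q\cap I\ne\emptyset\}$ as $h\downarrow0$. This proves (ii). ∎

## 6. Proof of the theorem

We first work on $[0,1]$. Fix $\varepsilon\in(0,1]$.

### Step 1. Truncating the limit

Only the Poisson points with $V_j\le1$ contribute to $\eta$ on $[0,1]$. Their weights form a Poisson process with intensity $\alpha z^{-\alpha-1}dz$, and their sets are independent copies of $R$, independent of the weights.

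Let $\eta_\varepsilon$ be defined like $\eta$, using only the weights $U_j>\varepsilon$. Put $m=\lceil1/(1-\beta)\rceil$. By Proposition 2(i), almost surely no point lies in $m$ of the sets. Hence
$$0\le\eta(t)-\eta_\varepsilon(t)\le m\varepsilon\qquad\text{for all }t\in[0,1]. \tag{9}$$
On $[0,1]$, the function $\eta_\varepsilon$ is a finite positive combination of indicators of random closed sets. It is therefore bounded and upper semicontinuous, and its suprema over open or compact sets are measurable. By (9), these properties pass to $\eta$.

### Step 2. Small jumps

Split $\rho$ in (2) into its restrictions to $\{|z|>\varepsilon c_n\}$ and $\{|z|\le\varepsilon c_n\}$. This gives a decomposition in law of the process,
$$X_k/c_n=X'_k+X''_k,\qquad 0\le k\le n,$$
where $X'$ carries the large jumps and $X''$ the small ones. Both depend on $n$ and $\varepsilon$.

Put $r=\min(1,\alpha/2)$ and $p=rH/2$. The integral $\int\min(z^2,|z|^r)\,\rho(dz)$ is finite because $r<\alpha$. Once $c_n\ge1$,
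$$v_n:=\int_{|z|\le c_n}(z/c_n)^2\,\rho(dz)\le c_n^{-r}\int\min(z^2,|z|^r)\,\rho(dz)=O(n^{-p}).$$

For $\lambda>0$ and $|y|\le\varepsilon$, the power series of $\cosh$ gives $\cosh(\lambda y)-1\le(y/\varepsilon)^2e^{\lambda\varepsilon}$. Take $\lambda=(p/\varepsilon)\log n$. Since $\mu(k\in S)=1$,
$$\log\mathbb E\,e^{\pm\lambda X''_k}=\int_{|z|\le\varepsilon c_n}\big(\cosh(\lambda z/c_n)-1\big)\,\rho(dz)\le\varepsilon^{-2}n^pv_n=O(1).$$
By Markov's inequality, $\mathbb P(|X''_k|>2\varepsilon/p)=O(n^{-2})$, uniformly in $k$. A union bound gives
$$\mathbb P\Big(\max_{0\le k\le n}|X''_k|>2\varepsilon/p\Big)\to0. \tag{10}$$
Note that $p$ does not depend on $\varepsilon$.

### Step 3. Large jumps

By (2), the vector $(X'_k)_{0\le k\le n}$ is compound Poisson and can be realized as
$$X'_k=\sum_{j=1}^{L_n}Z^n_j\,\mathbf 1\{k\in S^n_j\}.$$
Here $Z^n_1,\dots,Z^n_{L_n}$ are independent of the sets, and form a Poisson process on $\{|z|>\varepsilon\}$ with finite intensity $B\mapsto w_n\rho(c_nB)$.

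For each $z\ge\varepsilon$ we have $w_n\rho((c_nz,\infty))\to z^{-\alpha}$. By symmetry, the total masses and the normalized intensities therefore converge. So we may couple the weights, independently of the sets, in such a way that almost surely $L_n=L$ for large $n$ and $Z^n_j\to Z_j$. Here $Z_1,\dots,Z_L$ is a Poisson process with intensity $\alpha|z|^{-\alpha-1}dz$ on $\{|z|>\varepsilon\}$. On this probability space we realize $\eta_\varepsilon$ as
$$\eta_\varepsilon(t)=\sum_{j=1}^L\max(Z_j,0)\,\mathbf 1\{t\in R_j\},\qquad t\in[0,1].$$

We claim that, for every interval $I\subset[0,1]$ of positive length,
$$\max_{k\in nI}X'_k\to\eta_\varepsilon(I)\quad\text{in probability.} \tag{11}$$
It suffices to prove this with $X'_k$ replaced by
$$f_n(k)=\sum_{j=1}^LZ_j\,\mathbf 1\{k\in S^n_j\},$$
since $\max_{k\le n}|X'_k-f_n(k)|\to0$ almost surely. By conditioning, we may treat $L$ and the $Z_j$ as constants. Let $I^\circ$ and $\bar I$ be the interior and closure of $I$ in $\mathbb R$. Almost surely no $R_j$ contains an endpoint of $I$, so $\eta_\varepsilon(I^\circ)=\eta_\varepsilon(I)=\eta_\varepsilon(\bar I)$.

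*Upper bound.* Fix an outcome for which Lemma 1 holds for all $j$, and let $k_n$ maximize $f_n$ on $nI$. Every subsequence has a further subsequence along which $k_n/n$ converges to some $t\in\bar I$ and the set $J=\{j\le L:k_n\in S^n_j\}$ is constant. By Lemma 1, $t\in R_j$ for all $j\in J$. Along this subsequence,
$$f_n(k_n)=\sum_{j\in J}Z_j\le\eta_\varepsilon(t).$$
Thus $\limsup_n\max_{nI}f_n\le\eta_\varepsilon(\bar I)$ almost surely.

*Lower bound.* The value $\eta_\varepsilon(I^\circ)$ is the largest of the sums $\sum_{j\in J}Z_j$ over those $J\subset\{j\le L:Z_j>0\}$ for which the event
$$E_J=\Big\{I^\circ\cap\bigcap_{j\in J}R_j\ne\emptyset\Big\}$$
occurs. The set $J=\emptyset$ is allowed, and $E_\emptyset$ always occurs.

Fix $J$. Let $k_J$ be the first integer in $nI^\circ\cap\bigcap_{j\in J}S^n_j$, with $k_J=\infty$ if there is none. By Proposition 2(ii), or trivially if $J=\emptyset$,
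$$\mathbb P(E_J,\ k_J=\infty)\to0.$$
The time $k_J$ is independent of the sets $S^n_i$ with $i\notin J$. So (5) gives
$$\mathbb P\big(k_J\in S^n_i\text{ for some }i\le L,\ i\notin J\big)\le L/w_n\to0.$$
Outside these two events, $E_J$ implies $f_n(k_J)=\sum_{j\in J}Z_j$. There are finitely many $J$, so $\max_{nI}f_n\ge\eta_\varepsilon(I^\circ)$ with probability tending to one. This proves (11).

### Step 4. Conclusion

Let $I_1,\dots,I_d\subset[0,1]$ be intervals of positive length. Since (11) is convergence in probability, it holds jointly for these intervals. The errors due to truncation are bounded by (9) and (10). Letting $n\to\infty$ and then $\varepsilon\downarrow0$, the usual approximation theorem for weak convergence [B, Theorem 3.2] gives
$$\big(M_n(I_i)/c_n\big)_{i\le d}\Rightarrow\big(\eta(I_i)\big)_{i\le d}. \tag{12}$$

It remains to pass from $[0,1]$ to $[0,T]$, for an integer $T\ge1$. The set $T\mathcal R$ has the same law as $\mathcal R$, and $\alpha H=1-\beta$. Therefore the map $(z,v,\mathcal R)\mapsto(T^Hz,Tv,T\mathcal R)$ preserves the Poisson intensity defining $\eta$. It follows that $\eta(T\,\cdot)$ has the same law as $T^H\eta(\cdot)$. In particular, the properties in Step 1 hold on every $[0,T]$.

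On the discrete side, $M_n(TI)=M_{nT}(I)$ and $c_{nT}/c_n\to T^H$. So (12) holds for all bounded intervals of positive length in $\mathbb R_+$. By (D), $c_n^{-1}M_n\Rightarrow\eta$. ∎
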